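\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Classification of B\"acklund transformations for the dispersionless KP and mKP hierarchies with constraints or self-consistent sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All B\"acklund transformations defined on the general solution of a member of the dispersionless KP or mKP hierarchy with self-consistent sources (dKPHSCS, dmKPHSCS), with values in any such member, are determined. The order, the auxiliary variables and the change of independent variables are unrestricted. Every transformation is composed of the gauge transformations of Xiao and Zeng, their inverses and an explicit point symmetry. In particular, the number of sources cannot change, and the dKPHSCS has only point auto-B\"acklund transformations. The constrained hierarchies (cdKPH, cdmKPH) are classified likewise, with the times kept fixed.
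\end{abstract}

\section{Introduction}

The dispersionless KP (dKP) and modified KP (dmKP) hierarchies \cite{TT,Kr,CT} admit reductions in which a power of the Sato function is rational. These constrained hierarchies, the cdKPH and cdmKPH, consist of commuting (1+1)-dimensional systems of hydrodynamic type. They arise from symmetry constraints, and as quasiclassical limits of the constrained KP and mKP hierarchies \cite{BK,XZ1,XZ2}.

When the same rational function generates a time flow, one obtains (2+1)-dimensional systems in which each finite pole acts as a source. These are the dKPHSCS and dmKPHSCS \cite{XZ1,XZ2}. A member is labelled by the orders $2\le k<n$ of its two flows and the number $N$ of sources. The dKP equation is the case $(k,n,N)=(2,3,0)$.

With dispersion, B\"acklund transformations are plentiful. The KP hierarchy with sources has several kinds of auto-B\"acklund transformations \cite{XZ3}, and a generalized binary Darboux transformation adds a source to the KP equation \cite{XZ4}. Without dispersion fewer are known. Chang and Tu \cite{CT} connected the dKP and dmKP hierarchies by a shift $p\mapsto p+\phi_X$. Xiao and Zeng \cite{XZ} used this shift to map the cdKPH to the cdmKPH and the dKPHSCS to the dmKPHSCS, and to map each modified hierarchy to itself. Luo and Li \cite{LL} later treated the Miura map to the constrained dispersionless Harry Dym hierarchy. These papers construct particular transformations. The classification and non-existence results known to us, such as \cite{Ig,CI,Hu}, concern two independent variables and finitely many auxiliary variables.

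Here we prove a converse to all four theorems of \cite{XZ}, without any ansatz. The main result is Theorem~\ref{main}. It says that if a general solution of the dKPHSCS or dmKPHSCS is tied by a differential relation to a solution of any member of either hierarchy, then the two have the same $(k,n,N)$ and differ by gauge transformations and a point symmetry. It follows that the Darboux transformations just mentioned have no dispersionless counterpart given by differential relations. We also show that there are no nonlinear superposition formulas. All statements are local and analytic. Transformations that exist only on special families of solutions are not considered.

The proof uses several known ideas. Differential dependence is detected on the module of linearized equations \cite{Jo,KV}. A dispersionless Lax pair parametrizes the characteristic curve \cite{FMS,CK}, whose geometry was studied in \cite{FK}. A characteristic variation of the Lax functions has the L\"owner form \cite{GT}. The new step is Lemma~\ref{key}: a residue computation with this variation shows that a B\"acklund transformation preserves, besides the curve, a vector-valued differential on it, up to a factor. Integrating that differential recovers the Lax pair.

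Section 2 recalls the hierarchies and describes their gauge transformations and point symmetries. Section 3 defines B\"acklund transformations and contains the lemmas on characteristic varieties. The classification is proved in Section 4. Section 5 deals with auto-B\"acklund transformations and superposition formulas.

\section{The dispersionless hierarchies, their gauge transformations and point symmetries}

A prime denotes the derivative with respect to the spectral variable, and $\{A,B\}=A'B_X-A_XB'$. We use Lax functions of KP type and of mKP type, respectively
\begin{subequations}\label{g}
\begin{align}
g&=p^n+\sum_{j=0}^{n-2}u_jp^j+\sum_{i=1}^N\frac{\alpha_i}{p-\beta_i},\\
g&=p^n+\sum_{j=1}^{n-1}u_jp^j+\sum_{i=1}^N\Big(\frac{\alpha_i}{p-\beta_i}+\frac{\alpha_i}{\beta_i}\Big).
\end{align}
\end{subequations}
The $\alpha_i$ are nonzero and the $\beta_i$ are distinct, since vanishing sources can be deleted and coinciding ones merged. The numbering of the sources is disregarded. We write $w$ for the $n-1+2N$ fields $u_j,\alpha_i,\beta_i$. Put
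\[
\lambda=g^{1/n}=p+V+Up^{-1}+\cdots,\qquad
f_j=\begin{cases}(\lambda^j)_{\ge0}&\text{(KP type, where }V=0),\\ (\lambda^j)_{\ge1}&\text{(mKP type)}.\end{cases}
\]
In \cite{XZ}, $(g,f_j)$ is denoted $(\mathcal K^n,\mathcal B_j)$ or $(\mathcal L^n,\mathcal Q_j)$, with $a_i=-\alpha_i$ and $p_i=\beta_i$ in the second case.

A variation $\dot w$ of the fields induces variations $\dot g$ and $\dot f_j$. The map $\dot w\mapsto\dot g$ is an isomorphism onto the space of rational functions which have no finite poles except at most double poles at the $\beta_i$, and which satisfy the conditions on $\dot g$ in
\begin{equation}\label{var}
\begin{array}{lll}
\dot g=O(p^{n-2}),&\dot f_j=O(p^{j-2})&\text{(KP type)},\\
\dot g=O(p^{n-1}),&\dot f_j=O(p^{j-1}),\quad \dot g(0)=\dot f_j(0)=0&\text{(mKP type)}.
\end{array}
\end{equation}
This space contains $\{f_j,g\}=-\{\lambda^j-f_j,g\}$.

\medskip\noindent
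1. The cdKPH and cdmKPH.

These are the evolution equations
\begin{equation}\label{con}
g_{T_j}=\{f_j,g\},\qquad j\ge1,\quad T_1=X,
\end{equation}
for $g$ of KP or mKP type with $N\ge1$. Their polar parts are $\alpha_{i,T_j}=(\alpha_if_j'(\beta_i))_X$ and $\beta_{i,T_j}=(f_j(\beta_i))_X$. They imply the zero-curvature equations $f_{j,T_i}-f_{i,T_j}+\{f_j,f_i\}=0$ \cite{TT,CT}. By Theorems 3.1 and 4.1 of \cite{XZ}, a solution of either type is mapped to a solution of mKP type by
\begin{equation}\label{Gc}
G[\phi]:\ g(p)\mapsto g(p+\phi_X),\qquad\text{where}\quad g(\phi_X)=0,\quad \phi_{T_j}=f_j(\phi_X).
\end{equation}

\noindent
2. The dKPHSCS and dmKPHSCS.

Let $2\le k<n$ and $N\ge0$, and put $f=f_k$, $Y=T_k$, $T=T_n$. The member $(k,n,N)$ is
\begin{equation}\label{scs}
g_Y=f_T+\{f,g\}.
\end{equation}
By (\ref{var}) it is a first-order quasilinear system solved for $w_Y$. Introduce
\[
\Lambda(p)=p\,dX+f\,dY+g\,dT,\qquad \theta(p)=\Lambda'(p)=dX+f'dY+g'dT.
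\]
As in \cite{Kr}, equation (\ref{scs}) is equivalent to $d\Lambda\wedge d\Lambda=0$ in the variables $(p,X,Y,T)$.

For example, take $(k,n)=(2,3)$ and KP type. Then $f=p^2+2U$, $u_1=3U$, and eliminating $u_0$ gives the dKP equation with self-consistent sources (dKPESCS)
\begin{equation}\label{dkp}
\begin{gathered}
\Big(U_T-3UU_X+\sum_i\alpha_{i,X}\Big)_X=\tfrac34U_{YY},\\
\alpha_{i,Y}=2(\alpha_i\beta_i)_X,\qquad \beta_{i,Y}=(\beta_i^2+2U)_X .
\end{gathered}
\end{equation}
The corresponding member of mKP type is called the dmKPESCS.

By Theorems 3.2 and 4.2 of \cite{XZ}, a solution of (\ref{scs}) of either type is mapped to a solution of mKP type by the gauge transformation
\begin{equation}\label{G}
G[\phi]:\ \Lambda(p)\mapsto\Lambda(p+\phi_X)-d\phi,\qquad\text{where}\quad \phi_Y=f(\phi_X),\quad\phi_T=g(\phi_X).
\end{equation}

\begin{lemma}\label{inv}
Every solution of the dmKPHSCS is locally $G[\psi]\hat\Lambda$ for a solution $\hat\Lambda$ of the dKPHSCS.
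\end{lemma}
\pf Let $e$ be the constant term of $\lambda^k$. Since $\{f,g\}=-\{e+O(p^{-1}),g\}$, the coefficient of $p^{n-1}$ in (\ref{scs}) gives
\begin{equation}\label{VY}
V_Y=e_X .
\end{equation}
Choose $\psi$ with $\psi_X=V$, $\psi_Y=e$, and put $\hat\Lambda(p)=\Lambda(p-V)+d\psi$. Then $\hat g=g(p-V)+\psi_T$ is of KP type, and $\hat f=f(p-V)+e=(\hat g^{k/n})_{\ge0}$ because $k<n$. Also $d\hat\Lambda\wedge d\hat\Lambda=0$. Finally $\Lambda(0)=0$ gives $\hat\Lambda(\psi_X)=d\psi$, which is the condition in (\ref{G}). \epf

We write $\hat\Lambda=G[\psi]^{-1}\Lambda$. Next we describe the point symmetries; for $k=2$ they are dispersionless forms of the known symmetries of the higher KP equations \cite{OW}. Take a constant $c\ne0$ and functions $a(T)\ne0$, $b(T)$, $h(Y,T)$, $\phi(X,Y,T)$. Put
\[
A=a^{-k}(a^kY+b)_T,\qquad H=a^{-1}(aX+h)_T,
\]
and impose the conditions in the following table:
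\begin{equation}\label{tab}
\begin{array}{l|c|c|c|c}
 & a,\ b & h_Y&\phi_X&\phi_Y\\ \hline
(k,n)=(2,3)&\text{arbitrary}&2aA/3&A/3&2H/3-A^2/9\\
n=k+1\ge4&\text{constant}&0&0&kH/n\\
k+1<n<2k-1&\text{constant}&0&0&0\\
n=2k-1\ge5&\text{arbitrary}&kaA/n&0&0\\
n=2k&\text{arbitrary}&0&0&A/2\\
n>2k&\text{arbitrary}&0&0&0
\end{array}
\end{equation}
These conditions are compatible, and they determine $h$ and then $\phi$ up to functions of $T$. In the first row both mixed derivatives of $\phi$ equal $2a_T/(3a)$. Define a transformation $S$ by
\begin{subequations}\label{S}
\begin{gather}
\tilde X=c(aX+h),\qquad \tilde Y=c(a^kY+b),\qquad d\tilde T=ca^n\,dT,\label{Sa}\\
a^k\tilde f(z)=f(p)-\phi_Y-h_Yz,\qquad a^n\tilde g(z)=g(p)-\phi_T-aHz-Aa^k\tilde f(z),\label{Sb}
\end{gather}
\end{subequations}
where $p=az+\phi_X$.

\begin{lemma}\label{point}
The transformation $S$ maps solutions of the dKPHSCS to solutions. Conversely, suppose that two solutions of KP type with the same $k,n$, written in coordinates $(X,Y,T)$ and $(\tilde X,\tilde Y,\tilde T)$, satisfy
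\begin{equation}\label{rel}
\tilde\Lambda(z)=c\,[\Lambda(az+q)-d\phi]
\end{equation}
for a constant $c\ne0$ and functions $a\ne0$, $q$, $\phi$. Then they are related by some $S$.
\end{lemma}
\pf The functions $1,z,\tilde f,\tilde g$ have degrees $0,1,k,n$ at infinity. The three components of (\ref{rel}) therefore give
\[
\tilde Y_X=\tilde T_X=\tilde T_Y=0,\quad q=\phi_X,\quad \tilde X_X=ca,\quad \tilde Y_Y=ca^k,\quad \tilde T_T=ca^n .
\]
Hence $a=a(T)$, and (\ref{rel}) is equivalent to (\ref{S}). Relation (\ref{rel}) preserves $d\Lambda\wedge d\Lambda=0$. It remains to show that (\ref{tab}) holds if and only if $\tilde g$ is of KP type and $\tilde f=(\tilde g^{k/n})_{\ge0}$.

The term $z^{n-1}$ is absent from $\tilde g$ exactly when $\phi_X=A/n$ for $n=k+1$, and $\phi_X=0$ otherwise. Since $f=\lambda^k+O(\lambda^{-1})$ and $p=\lambda+O(\lambda^{-1})$, we have
\[
a^k\tilde f=\lambda^k-\frac{h_Y}{a}\lambda+\frac{h_Y\phi_X}{a}-\phi_Y+O(\lambda^{-1}).
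\]
With $B=H-Ah_Y/a$ we also have $a^n\tilde g=\lambda^n-A\lambda^k-B\lambda+O(1)$, so
\[
(a^n\tilde g)^{k/n}=\lambda^k-\frac kn\big(A\lambda^{2k-n}+B\lambda^{k+1-n}\big)+\frac{k(k-n)}{2n^2}A^2\lambda^{3k-2n}+\cdots .
\]
The two series must agree up to $O(\lambda^{-1})$. If $2k-n\ge2$, the power $\lambda^{2k-n}$ forces $A=0$, so $a$ and $b$ are constant. If $A=0$ or $2k-n\le1$, the omitted terms are $O(\lambda^{-1})$, and the coefficients of $\lambda^1$ and $\lambda^0$ give the columns $h_Y$ and $\phi_Y$ of (\ref{tab}). \epf

\section{B\"acklund transformations and characteristic varieties}

We use the geometric language of \cite{KV}, first for three independent variables $(X^1,X^2,X^3)=(X,Y,T)$. A \emph{differential system} $\R$ is a germ of a complex analytic manifold with at most countably many coordinates, on which each function depends on finitely many of them. It carries functions $X^\mu$ and commuting total derivatives $\p_\mu$ with $\p_\mu X^\nu=\delta_\mu^\nu$. The infinite prolongation of any compatible analytic system near a regular point is of this kind, and its solutions are the integral manifolds.

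Let $\F$ be the field of meromorphic germs on $\R$, $\bar\F$ its algebraic closure, and $\D=\F[\p_1,\p_2,\p_3]$ the ring of total differential operators. From now on $dF=\sum\p_\mu F\,dX^\mu$ is the total differential. The Cartan form $\delta F$ is the exterior differential of $F$ on $\R$ minus $dF$. The Cartan forms span the space $\C$ of 1-forms that annihilate the $\p_\mu$. Lie derivatives make $\C$ a left $\D$-module, with $\p_\mu\delta F=\delta\p_\mu F$.

Any $\tilde X^\mu\in\F$ with $\det(\p_\nu\tilde X^\mu)\ne0$ can serve as independent variables. They define $\tilde\p_\mu$ and $\tilde\delta$, leave $\D$ and $\C$ unchanged, and satisfy
\begin{equation}\label{dd}
\delta F=\tilde\delta F+\sum_\mu(\tilde\p_\mu F)\,\delta\tilde X^\mu .
\end{equation}

A \emph{solution on $\R$} is a choice of independent variables together with fields $w$ in $\F$ that satisfy (\ref{scs}). Its module $\M\subset\C$ is generated over $\D$ by the components of $\delta w$. The solution is \emph{general} if the $X^\mu$ and all $\p_X^i\p_T^lw$ are functionally independent. This means that $\R$ imposes no equation on $w$ besides (\ref{scs}). In that case $\M$ is free over $\F[\p_X,\p_T]$.

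For the constrained hierarchies the times $T_j$ are kept fixed, and $\delta F$ is the exterior differential of $F$ modulo the $dT_j$. A solution is general if the $T_j$ and all $\p_X^iw$ are independent, and then $\M$ is free over $\F[\p_X]$.

\begin{definition}\label{BT}
A B\"acklund transformation is a differential system with a general solution $w$ (the seed) and a solution $\tilde w$ (the image) such that $\M\cap\tilde\M\ne0$. The two may belong to different members and be of different types. The image need not be general.
\end{definition}

The condition only excludes unrelated solutions. To see this, let $\Omega$ and $\tilde\Omega$ be spanned by the exterior differentials of all jet variables of the seed and of the image. Differentiating a relation
\[
F(X^\mu,w,\p w,\dots;\ \tilde X^\mu,\tilde w,\tilde\p\tilde w,\dots)=0
\]
produces an element of $\Omega\cap\tilde\Omega$, and the dimension of this space counts the independent relations that link the two solutions. Its subspace $\M\cap\tilde\M=\Omega\cap\tilde\Omega\cap\C$ has codimension at most three. Three relations, such as $\tilde X^\mu=X^\mu$, can be imposed on any two solutions whatever. As soon as there is a fourth, Definition~\ref{BT} applies.

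In particular $G[\phi]$ and its inverse qualify, because they preserve $U$. So do their compositions with a fixed $S$, for which $a^2\tilde U-U$ depends only on $X,Y,T$.

We recall three standard facts. Let $\cN$ be a finitely generated module over $\F[\p_1,\dots,\p_J]$. Assign integer weights to its generators and weight one to each $\p_\mu$. The associated graded module is a module over $\F[\xi_1,\dots,\xi_J]$. Its support in $\bar\F^J$ is a cone, the characteristic variety $\Ch\cN$.
\begin{itemize}
\item[(a)] $\Ch\cN$ does not depend on the generators and weights, and for a submodule $\cN_1$ we have $\Ch\cN=\Ch\cN_1\cup\Ch(\cN/\cN_1)$ \cite[Appendix D]{HTT}.
\item[(b)] The $\F$-dimension of the part of weight at most $r$ grows as $r^{\dim\Ch\cN}$ (Hilbert's theorem).
\item[(c)] Take relations among the generators, keep their parts of top weight, and replace $\p_\mu$ by $\xi_\mu$. If the resulting linear system has only the zero solution, then $\xi\notin\Ch\cN$. Indeed, its maximal minors annihilate the graded module.
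\end{itemize}

Fix a solution of (\ref{scs}) on $\R$. Applying $\delta$ to (\ref{scs}) and taking the part of top weight gives the symbol equation
\begin{equation}\label{sym}
(\xi_1f'-\xi_2)\,\dot g=(\xi_1g'-\xi_3)\,\dot f .
\end{equation}
We regard $\xi$ and $\theta(p)=(1,f',g')$ as covectors on the span of the total derivatives. Let $\Gamma\subset\bar\F^3$ be the closure of the union of the lines through the points $\theta(s)$, $s\in\bar\F\setminus\{\beta_i\}$. It is an irreducible surface.

\begin{lemma}\label{char}
(i) Let $\xi_1\ne0$ and let $\dot w$ solve (\ref{sym}). Then
\begin{equation}\label{low}
(0,\dot f,\dot g)=\Phi(p)\,\big(\xi_1\theta(p)-\xi\big),
\end{equation}
where $\Phi$ is rational and is regular at infinity and at the $\beta_i$. A pole $s$ of $\Phi$ satisfies $\xi_1\theta(s)=\xi$, and is simple if $f''(s)\ne0$. If $\Phi$ has no pole, then $\dot w=0$, provided in the mKP case that $\xi\neq\xi_1\theta(0)$.

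(ii) $\Ch\M\subset\Gamma$. If the solution is general, every nonzero submodule of $\M$ has characteristic variety $\Gamma$.
\end{lemma}
\pf (i) Put $\Phi=\dot f/(\xi_1f'-\xi_2)=\dot g/(\xi_1g'-\xi_3)$. It is regular at infinity by (\ref{var}). It is regular at $\beta_i$ because $g'$ has a pole of order exactly two there. At a pole of $\Phi$ both denominators vanish, and the first has a simple zero if $f''(s)\ne0$. Without poles $\Phi$ is constant. By (\ref{var}), $\Phi(\infty)=0$ in the KP case and $\Phi(0)=0$ in the mKP case.

(ii) The determinant of the square system (\ref{sym}) does not vanish at $\xi=(0,1,0)$. So no component of its zero set is the plane $\xi_1=0$, and the points with $\xi_1\ne0$ are dense in each component. These points lie in $\Gamma$ by (i). Now (c) gives $\Ch\M\subset\Gamma$.

Let the solution be general and $0\ne\omega\in\M$. Since $\M$ is free over the domain $\F[\p_X,\p_T]$, the forms $\p_X^i\p_T^l\omega$ are independent over $\F$. By (b), $\dim\Ch(\D\omega)\ge2$. The claim follows from (a) and the irreducibility of $\Gamma$. \epf

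\begin{lemma}\label{bir}
For a general solution, $\F(f',g')=\F(p)$.
\end{lemma}
\pf For $k=2$ this is clear, so let $k\ge3$. By L\"uroth's theorem $\F(f',g')=\F(r)$, and we may take $r(\infty)=\infty$. A finite pole of $r$ would then be a pole of $f'$, so $r$ is a polynomial.

Suppose $\deg r>1$ and let $r'(s)=0$. Then $f''(s)=0$, and either $s=\beta_i$ for some $i$ or $g''(s)=0$. The coefficients of $f''$ involve only the $u_j$ with $j\ge n-k+2\ge3$, so $s$ is algebraic over these fields. The first alternative makes $\beta_i$ algebraic over the remaining fields, and the second does the same for $u_2$. Both contradict generality. \epf

Equality of two cones leaves room for a reparametrization of the curve. For a conic, for instance, any M\"obius map is possible. The next lemma removes this freedom.

\begin{lemma}\label{key}
Let $w$ be a general solution and $\tilde w$ any solution on $\R$, possibly of different members and in different independent variables. If $\Gamma=\tilde\Gamma$, then
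\begin{equation}\label{diff}
\tilde\theta(z)=c\,m'(z)\,\theta(m(z))
\end{equation}
for a nonconstant $m\in\F(z)$ and a nonzero $c\in\F$.
\end{lemma}
\pf By Lemma~\ref{bir} the parametrization $\theta$ has a rational inverse over $\F$. Hence there are $\rho,m\in\F(z)$, with $\rho\ne0$ and $m$ nonconstant, such that
\begin{equation}\label{id}
\sum_\mu\tilde\theta_\mu(z)\,\p_\nu\tilde X^\mu=\rho(z)\,\theta_\nu(m(z)),\qquad \nu=1,2,3,
\end{equation}
where $(\tilde\theta_\mu)=(1,\tilde f',\tilde g')$. We must show that $\rho/m'$ does not depend on $z$.

Let $\cN\subset\C$ be the module generated by $\delta w$ and $\tilde\delta\tilde w$, of weight one, and the $\delta\tilde X^\mu$, of weight zero. It contains $\M$, so $\Gamma\subset\Ch\cN$.

The generators satisfy the two linearized systems. We obtain more relations by applying $\delta$ to (\ref{id}), with $\delta z=0$, and contracting with the vector product $W(z)=\theta(m)\times\theta'(m)$. The contraction removes $\delta\rho$ and $\delta m$. By (\ref{dd}) the result is
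\begin{equation}\label{lin}
\sum_{\mu,\nu}W^\nu\big[(\p_\nu\tilde X^\mu)\,\tilde\delta\tilde\theta_\mu+\tilde\theta_\mu\,\p_\nu\delta\tilde X^\mu\big]
=\rho\sum_\nu W^\nu(\delta\theta_\nu)|_{p=m}+(\text{weight zero}).
\end{equation}
After clearing denominators, the coefficients of the powers of $z$ are relations in $\cN$.

Suppose that $(\rho/m')'\ne0$. Choose $z_0\in\bar\F$, and put $s=m(z_0)$ and $\xi=\theta(s)$. For all but finitely many $z_0$ the following hold:
\begin{itemize}
\item $s$ and $\xi$ are finite, and $\rho$, $m'$, $(\rho/m')'$ are finite and nonzero at $z_0$;
\item $f''(s)\ne0$, and $s$ is the only solution of $\theta(p)=\xi$ (Lemma~\ref{bir});
\item $\xi$ is not proportional to $\theta(0)$ if $w$ is of mKP type, nor to $\tilde\theta(0)$ if $\tilde w$ is.
\end{itemize}
The first component of $\xi$ is $1$ in the old variables and $1/\rho(z_0)$ in the new ones. Thus Lemma~\ref{char}(i) applies to both solutions.

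Let $(\dot w,\dot{\tilde w},v)$ solve the top-weight parts of all these relations at $\xi$, where $v^\mu$ stands for $\delta\tilde X^\mu$. Let $\Phi$ and $\tilde\Phi$ be the functions in (\ref{low}). Then $\Phi=\text{const}+\varepsilon/(p-s)$ for some $\varepsilon\in\bar\F$. Differentiating (\ref{low}) gives $\dot\theta=\Phi'(\theta-\xi)+\Phi\theta'$, and so
\[
\langle W,\dot\theta(m)\rangle=-\Phi'(m)\langle W,\xi\rangle .
\]
By (\ref{id}), $W$ also annihilates $\tilde\theta(z)$ and $\tilde\theta'(z)$, so in the same way $\langle W,\dot{\tilde\theta}\rangle=-\tilde\Phi'\langle W,\xi\rangle$. The common factor
\[
\langle W,\xi\rangle=\big[(f'-\xi_2)g''-(g'-\xi_3)f''\big]_{p=m(z)}
\]
is not identically zero, because the bracket has leading term $kn(n-k)p^{n+k-3}$. Dividing by it, we reduce the top-weight part of (\ref{lin}) to
\begin{equation}\label{res}
-\frac{\varepsilon\,\rho(z)}{(m(z)-s)^2}=\frac{\p}{\p z}\big[\tilde\Phi-v^1z-v^2\tilde f-v^3\tilde g\big].
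\end{equation}
The right side is the derivative of a rational function and has no residues. The residue of the left side at $z_0$ is $-\varepsilon(\rho/m')'(z_0)/m'(z_0)$. Hence $\varepsilon=0$ and $\dot w=0$.

Now $\tilde\Phi'=v^1+v^2\tilde f'+v^3\tilde g'$. The left side is regular at the $\tilde\beta_i$, and the right side at all other finite points. So $\tilde\Phi$ has no poles, which gives $\dot{\tilde w}=0$ and $\tilde\Phi=0$. Then $v=0$, since $1,\tilde f',\tilde g'$ have different degrees.

By (c), $\xi\notin\Ch\cN$. This contradicts $\xi\in\Gamma\subset\Ch\cN$. \epf

\section{All B\"acklund transformations between cdKPH and cdmKPH and between dKPHSCS and dmKPHSCS}

\begin{theorem}[B\"acklund transformations for cdKPH and cdmKPH]\label{thc}
Consider a B\"acklund transformation between constrained hierarchies of either type, with parameters $(n,N)$ and $(\tilde n,\tilde N)$ and the same times. Then $(\tilde n,\tilde N)=(n,N)$ and $\tilde g(p)=g(p+q)$ for some $q\in\F$.

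If the image is of KP type, then $q=-V$. If it is of mKP type, then $q$ is one of the $n+N$ zeros of $g$ and the transformation is (\ref{Gc}) with $\phi_X=q$. Each of these zeros occurs.
\end{theorem}
\pf Fix $J\ge2$ and regard $\M$, $\tilde\M$ as modules over $\F[\p_{T_1},\dots,\p_{T_J}]$. By (\ref{con}) they are generated by $\delta w$ and $\delta\tilde w$. The symbol equations of (\ref{con}) are
\[
(\xi_1f_j'-\xi_j)\,\dot g=\xi_1g'\dot f_j,\qquad 2\le j\le J .
\]
If $\xi_1=0$ and $\xi\ne0$, they give $\dot g=0$. If $\xi_1=1$, put $\Phi=\dot g/g'=\dot f_j/(f_j'-\xi_j)$. As in Lemma~\ref{char}, $\Phi$ vanishes unless all these denominators have a common zero. Thus $\Ch\M$ lies in the union of the lines through $(f_1'(\gamma),\dots,f_J'(\gamma))$, where $g'(\gamma)=0$. The same holds for $\tilde\M$.

The module $\M\cap\tilde\M$ is nonzero and lies in a free $\F[\p_X]$-module. By (b) its characteristic variety contains a line. So there are critical points $\gamma$ of $g$ and $\tilde\gamma$ of $\tilde g$ with $f_j'(\gamma)=\tilde f_j'(\tilde\gamma)$ for $j\le J$. There are finitely many pairs $(\gamma,\tilde\gamma)$, so one pair serves for all $j$.

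Let $p(\lambda)$ be the series inverse to $\lambda(p)$. Then
\[
\frac1jf_j'(\gamma)=\operatorname{res}_p\frac{\lambda^{j-1}\lambda'}{p-\gamma}=\operatorname{res}_\lambda\frac{\lambda^{j-1}}{p(\lambda)-\gamma},
\]
where res is the coefficient of the power $-1$ at infinity. Therefore
\[
\sum_{j\ge1}\frac{f_j'(\gamma)}{j}\lambda^{-j}=\frac1{p(\lambda)-\gamma}.
\]
It follows that $\tilde p(\lambda)-\tilde\gamma=p(\lambda)-\gamma$. Thus $\tilde\lambda(p)=\lambda(p+q)$ with $q=\gamma-\tilde\gamma=\tilde V-V\in\F$, and $\tilde g(p)^n=g(p+q)^{\tilde n}$. Comparing the finite poles gives $(\tilde n,\tilde N)=(n,N)$, and then $\tilde g(p)=g(p+q)$. The normalizations (\ref{g}) give $q=-V$ or $g(q)=0$.

A general $g$ has $n+N$ simple zeros. Let $q$ be any of them. Differentiating $g(q)=0$ and using (\ref{con}) yields $q_{T_j}=(f_j(q))_X$. Consequently
\[
(f_j(q))_{T_i}-(f_i(q))_{T_j}=\big[f_{j,T_i}-f_{i,T_j}+\{f_j,f_i\}\big]_{p=q}=0 .
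\]
So the equations $\phi_{T_j}=f_j(q)$ are compatible, and $\phi$ satisfies the conditions in (\ref{Gc}). \epf

\begin{theorem}[B\"acklund transformations for dKPHSCS and dmKPHSCS]\label{main}
Consider a B\"acklund transformation from a member $(k,n,N)$ of the dKPHSCS or dmKPHSCS to a member $(\tilde k,\tilde n,\tilde N)$ of either hierarchy, with any change of independent variables. Then $(\tilde k,\tilde n,\tilde N)=(k,n,N)$. Outside a proper analytic subset of $\R$, every pair of solutions related by the transformation satisfies locally
\begin{equation}\label{fact}
\tilde\Lambda=G[\tilde\psi]\;S\;G[\psi]^{-1}\Lambda ,
\end{equation}
where $S$ is a point symmetry (\ref{tab}), (\ref{S}). The factor $G[\psi]^{-1}$ is omitted if the seed is of KP type, and $G[\tilde\psi]$ is omitted if the image is of KP type.
\end{theorem}
\pf By Lemma~\ref{char}(ii),
\[
\Gamma=\Ch(\M\cap\tilde\M)\subset\Ch\tilde\M\subset\tilde\Gamma .
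\]
Both $\Gamma$ and $\tilde\Gamma$ are irreducible surfaces, so they coincide. Integrating (\ref{diff}) with respect to $z$ gives
\begin{equation}\label{int}
\tilde\Lambda(z)=c\,\Lambda(m(z))+\sigma,
\end{equation}
where $\sigma=\sum\sigma_\mu dX^\mu$ with $\sigma_\mu\in\F$.

By (\ref{int}), the functions $1,z,\tilde f,\tilde g$ and $1,m,f(m),g(m)$ span the same space over $\F$. In particular $z\in\F(m)$, so $m$ is a M\"obius map. The elements of this space have only simple finite poles, whereas $g(m)$ has a pole of order $n\ge3$ at $m^{-1}(\infty)$. Hence $m=az+q$. The degrees at infinity of the elements of the space now give $(\tilde k,\tilde n)=(k,n)$, and their finite poles give $\tilde N=N$.

Next we show that $dc=0$ and $d\sigma=0$. Use $p=az+q$ as the spectral variable. Since $d\Lambda\wedge d\Lambda=d\tilde\Lambda\wedge d\tilde\Lambda=0$, equation (\ref{int}) gives $\theta\wedge(dc\wedge\Lambda+d\sigma)=0$. Write $d\sigma=\kappa_1\,dY\wedge dT+\kappa_2\,dT\wedge dX+\kappa_3\,dX\wedge dY$. Then
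\begin{equation}\label{six}
c_X(fg'-gf')+c_Y(g-pg')+c_T(pf'-f)+\kappa_1+\kappa_2f'+\kappa_3g'=0 .
\end{equation}
The six functions of $p$ here have degrees $n+k-1$, $n$, $k$, $0$, $k-1$, $n-1$ at infinity. Hence $c_X=c_Y=0$. If $c_T=0$, then all $\kappa_\mu$ vanish as well.

Suppose $c_T\ne0$. Then $n=k+1$ and $\kappa_3\ne0$, so $g'$ has no finite poles and $N=0$. With $P=p+V$ we have $g=P^n+nUP^{n-2}+O(P^{n-3})$ and $f=P^k+O(P^{k-2})$. The powers $P^k$ and $P^{k-1}$ in (\ref{six}) give
\[
\kappa_3=-\frac{k-1}{k+1}\,c_T,\qquad \kappa_2=c_TV .
\]
If $k\ge3$, then $f=P^k+kUP^{k-2}+O(P^{k-3})$, and the power $P^{k-2}$ gives
\[
c_TU\,[k(k-3)-(k-1)^2]=-(k+1)c_TU=0 .
\]
This is false for a general solution.

If $k=2$, then $f=P^2+\eta$, with $\eta=2U$ for KP type and $\eta=-V^2$ for mKP type. In both cases $V_Y=(2U-\eta)_X$; for mKP type this is (\ref{VY}). The constant term of (\ref{six}) gives $\kappa_1=c_T(U+\eta)$. The identity $\kappa_{1,X}+\kappa_{2,Y}+\kappa_{3,T}=0$ becomes $9c_TU_X=c_{TT}$. So $U_{XX}=0$, which is again false for a general solution.

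Thus $dc=0$ and $d\sigma=0$. Restrict (\ref{int}) to an integral manifold, away from the zeros and poles of the finitely many nonzero functions involved. There $c$ is constant and locally $\sigma=-c\,d\phi$, so (\ref{rel}) holds. By Lemma~\ref{inv}, replace each solution of mKP type by one of KP type. This only changes $q$ and $\phi$ in (\ref{rel}). Lemma~\ref{point} then gives (\ref{fact}). \epf

Suppose that the independent variables are kept. Then (\ref{rel}) gives $q=\phi_X$ and $ca=ca^k=ca^n=1$. Therefore
\begin{equation}\label{fixed}
\tilde\Lambda(z)=a^{-1}[\Lambda(az+\phi_X)-d\phi],\qquad a^{k-1}=a^{n-1}=1 .
\end{equation}
Let $Z_a$ denote the discrete symmetry $\Lambda(p)\mapsto a^{-1}\Lambda(ap)$. If the image is of mKP type, then $\tilde\Lambda(0)=0$, which is precisely the condition on $\phi$ in (\ref{G}). So the transformation is $Z_aG[\phi]$. When $k-1$ and $n-1$ are coprime, it is exactly the transformation of \cite{XZ}.

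\medskip\noindent
{\bf Example 1 (From dKPESCS to dmKPESCS).}
The field $u_0$ eliminated from (\ref{dkp}) can be adjoined to $\R$ as an auxiliary variable, so the theorem applies to (\ref{dkp}). With $X,Y,T$ kept, every B\"acklund transformation to the dmKPESCS satisfies $\tilde V=\phi_X$, $\tilde\alpha_i=\alpha_i$, $\tilde\beta_i=\beta_i-\phi_X$, where
\[
\phi_Y=\phi_X^2+2U,\qquad \phi_T=\phi_X^3+3U\phi_X+u_0+\sum_{i=1}^N\frac{\alpha_i}{\phi_X-\beta_i}.
\]
Even if $X,Y,T$ are changed, no B\"acklund transformation leads from the dKP equation to the dKPESCS or dmKPESCS with a nonzero source.

\section{Auto-B\"acklund transformations and superposition formulas}

\begin{theorem}[Auto-B\"acklund transformations]\label{auto}
(i) With the times kept, the only auto-B\"acklund transformation of the cdKPH is the identity. The cdmKPH has exactly $n+N-1$ others, the shifts (\ref{Gc}) by the nonzero zeros of $g$.

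(ii) Solutions of the dKPHSCS related by an auto-B\"acklund transformation are related by a point symmetry $S$, in the sense of Theorem~\ref{main}. With $X,Y,T$ kept, $S$ is $Z_a$ composed with the addition of a function of $T$ to $u_0$.

(iii) With $X,Y,T$ kept, every auto-B\"acklund transformation of the dmKPHSCS has the form $Z_aG[\phi]$.
\end{theorem}
\pf Part (i) follows from Theorem~\ref{thc}, since $V=0$ for KP type and $g(0)=0$ for mKP type. The first claim in (ii) is Theorem~\ref{main}. If $X,Y,T$ are kept, then (\ref{Sa}) gives $a_T=b=h=0$, so $A=H=0$, and (\ref{tab}) gives $\phi=\phi(T)$. Part (iii) was obtained from (\ref{fixed}) above. \epf

A nonlinear superposition formula links three or more solutions, and need not link any two of them. Such formulas are therefore not covered by Definition~\ref{BT}, but the same argument excludes them.

\begin{theorem}[Absence of superposition formulas]
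Let $w_1,\dots,w_r$ be general solutions on $\R$ of any members of the dKPHSCS or dmKPHSCS, each in its own independent variables. If no two of them are related by (\ref{fact}), then the sum $\M_1+\dots+\M_r$ is direct. In particular, if they share the variables $X,Y,T$, then these variables and all derivatives $\p_X^i\p_T^lw_j$ are functionally independent.
\end{theorem}
\pf Otherwise, after renumbering, $\cN=\M_1\cap(\M_2+\dots+\M_r)\ne0$. By (a) and Lemma~\ref{char}(ii),
\[
\Gamma_1=\Ch\cN\subset\Gamma_2\cup\dots\cup\Gamma_r .
\]
By irreducibility $\Gamma_1=\Gamma_j$ for some $j>1$. The proof of Theorem~\ref{main} used $\M\cap\tilde\M\neq0$ only to obtain this equality. Hence $w_1$ and $w_j$ are related by (\ref{fact}), contrary to the assumption. \epf

\noindent
{\bf Example 2 (Auto-B\"acklund transformations for dKPESCS).}
For $(k,n)=(2,3)$ the table (\ref{tab}) gives
\[
A=\frac{2a_T}{a}Y+\frac{b_T}{a^2},\qquad h=\frac23\Big(a_TY^2+\frac{b_T}{a}Y\Big)+h_0(T).
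\]
By Theorem~\ref{auto}(ii), two solutions of (\ref{dkp}) related by an auto-B\"acklund transformation satisfy
\begin{gather*}
\tilde X=c(aX+h),\qquad \tilde Y=c(a^2Y+b),\qquad d\tilde T=ca^3dT,\\
\tilde U=\frac1{a^2}\Big(U+\frac{A^2}9-\frac{a_TX+h_T}{3a}\Big),\qquad
\tilde\alpha_i=\frac{\alpha_i}{a^4},\qquad \tilde\beta_i=\frac{\beta_i-A/3}{a},
\end{gather*}
for a constant $c$ and functions $a,b,h_0$ of $T$. The case $N=0$ shows that the dKP equation itself has no auto-B\"acklund transformation, of any order, beyond its point symmetries.

\end{document}
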